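\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem*{MainTheorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sk}{\mathbb{S}_{\kappa}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[Closed magnetic geodesics without local minimizers]
{Infinitely many closed magnetic geodesics for subcritical energies:
a proof without local minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that an exact magnetic flow on a closed oriented surface
has infinitely many closed orbits on almost every energy level below the
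Ma\~n\'e critical value of the universal cover. The mountain pass geometry
comes directly from winding numbers and the isoperimetric inequality. Neither
Taimanov's local minimizers nor the iteration theory of the Morse index is
needed.
\end{abstract}

\maketitle

\section*{Introduction}

This note deals with the number of closed orbits of given low energy of an
exact magnetic flow on a surface.

Fix a closed connected oriented surface $M$, a Riemannian metric $g$ and a
smooth $1$-form $\theta$. The extremals of the Lagrangian
\[
L(x,v)=\tfrac12|v|_x^2+\theta_x(v)
\]
are called {\em magnetic geodesics}, and each of them has constant energy
$|\dot\gamma|^2/2$. Two closed magnetic geodesics count as distinct unless they
are, up to time shifts, iterates of the same closed curve.

Put $\T:=\R/\Z$. We identify a $T$-periodic curve $\gamma$ of class $H^1$ with
the point $(\gamma(T\,\cdot),T)$ of the Hilbert manifold
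$\MM:=H^1(\T,M)\times(0,+\infty)$, and we write $\gamma^m$ for its $m$-th
iterate and $\T\cdot\gamma$ for the set of its time shifts. For $\kappa>0$, the
closed magnetic geodesics of energy $\kappa$ are the critical points of the
smooth {\em free-period action functional}
\[
\Sk:\MM\to\R,\qquad
\Sk(\gamma):=\int_0^T\bigl(L(\gamma,\dot\gamma)+\kappa\bigr)\,dt .
\]
The {\em Ma\~n\'e critical value of the universal cover}, denoted by $c_u$, is
the infimum of those $\kappa$ for which no contractible closed curve has
negative $\Sk$-action. Below $c_u$ the functional is unbounded from below and
the Palais--Smale condition is not available.

For every $\kappa\in(0,c_u)$ there is a closed magnetic geodesic of negative
action which locally minimizes $\Sk$. This goes back to I.~Taimanov
\cite{tai92}. It was proved in \cite{cmp04} by means of the regularity theory
of almost minimal currents, and in \cite{am19} by a study of broken extremals;
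see also \cite{abm21}. For almost every $\kappa\in(0,c_u)$, G.~Contreras
\cite{con06} found a second orbit, of positive action. Building on both
results, A.~Abbondandolo, L.~Macarini and G.~P.~Paternain \cite{amp15} showed
that almost every such level carries three closed orbits, and infinitely many
if it is non-degenerate. Together with M.~Mazzucchelli, they then removed the
non-degeneracy assumption \cite{ammp17}, and L.~Asselle and Mazzucchelli
extended the result to Tonelli Lagrangians \cite{am19}. Our purpose is to give
a simpler proof of this stronger form of the theorem of \cite{amp15}.

\begin{MainTheorem}
There is a set $K\subset(0,c_u)$ of full measure such that, for each
$\kappa\in K$, infinitely many distinct closed magnetic geodesics have energy
$\kappa$ and negative $\Sk$-action.
\end{MainTheorem}

Since nothing is assumed about degeneracy, this contains both assertions of the
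main theorem of \cite{amp15}.

The proof is organized around one notion. A {\em well of $\Sk$ at level $c$} is
a connected component of $\{\Sk<c\}$ on which $\Sk$ is bounded from below. We
establish the following facts for $\kappa\in(0,c_u)$, one in each of the first
four sections.
\begin{enumerate}
\item The depth of all wells is bounded by a single constant.
\item There are wells at arbitrarily negative levels.
\item For almost every $\kappa$, each well at a sufficiently negative level is
contained in a well which has a critical point on its boundary.
\item High iterates of an isolated closed orbit of negative action do not lie
on the boundary of any well.
\end{enumerate}
The Theorem follows from these in a few lines.

The main new point is the proof of (ii). The arguments in
\cite{amp15,ammp17,am19} start from Taimanov's orbit and from the fact that its
iterates are again local minimizers. We keep Taimanov's observation that the
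action is bounded from below on boundaries of domains, but we never need the
infimum to be attained. If a boundary has action within $\delta/n$ of the
infimum, then the $n$-th iterate of any of its components lies in a well. Here
$\delta$ comes from the isoperimetric inequality and does not depend on $n$.
The other steps become shorter as well. Our minimax values are attached to a
countable dense set of curves, not to orbits which vary with $\kappa$, so they
are defined and evidently monotone on the whole of $(0,c_u)$. And by (i), all
that is required in (iv) is to lower the action by a fixed amount. One Hill
operator and a convexity argument do this, in place of the study of iterated
indices, nullities and degenerate critical circles in \cite{ammp17}.

Several ideas are borrowed. Fact (i) is a variant of V.~Bangert's device of
moving one loop at a time, and (iv) is a version of the principle that high
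iterates are not mountain passes. Both come from his proof that a Riemannian
two-sphere with a waist has infinitely many closed geodesics \cite{ban80}, and
they were brought to the present setting in \cite{amp15} and \cite{ammp17},
respectively. Deforming curves near an iterated orbit into iterated curves is
an idea of D.~Gromoll and W.~Meyer \cite{gm69}, used also in \cite{ammp17}. The
splitting of a null-homologous curve into boundaries appears in
\cite[Section 2]{abm21}. Isoperimetric barriers around constant loops or the
empty set are familiar, see \cite{con06,zz19}. Fact (iii) combines M.~Struwe's
monotonicity argument \cite{str90}, applied to $\Sk$ in \cite{con06}, with the
localization of mountain pass points on a separating set \cite{ps87,gp89}.

Apart from textbook material, the only result which we quote is the standard
compactness of Palais--Smale sequences with bounded periods, stated in Section
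\ref{sec:depth}.

\section{The negative gradient flow and the depth of wells}\label{sec:depth}

Let $\ell$ denote length. There is a constant $C>0$ such that
\begin{equation}\label{quad}
\Bigl|\int_\gamma\theta\Bigr|\leq C\,\ell(\gamma)^2
\qquad\text{for every closed curve }\gamma .
\end{equation}
Indeed, a short curve lies in one of finitely many charts. There we may
subtract from $\theta$ the exact form with constant coefficients
$\theta_{\gamma(0)}$, and the remainder is $O(\ell(\gamma))$ along $\gamma$.
For the other curves the bound $\|\theta\|_\infty\ell(\gamma)$ is enough. Hence
for $\kappa>0$ and $\gamma\in\MM$ of period $T$,
\begin{equation}\label{lower}
\Sk(\gamma)\geq\Bigl(\frac1{2T}-C\Bigr)\ell(\gamma)^2,
\qquad
\Sk(\gamma)\geq-\frac T2\|\theta\|_\infty^2,
\end{equation}
the second inequality coming from the pointwise lower bound on $L$. In
particular, $T>1/(2C)$ on $\{\Sk<0\}$.

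We give $\MM$ the product of the usual complete metric of $H^1(\T,M)$ and the
Euclidean metric. By \cite[Proposition 3.12]{con06} or
\cite[Lemma 5.3]{abb13}, a sequence in $\MM$ has a convergent subsequence if
its periods are bounded and bounded away from zero, its actions are bounded,
and $\|d\Sk\|\to0$ along it. In terms of the vector field
\[
X:=-\frac{\nabla\Sk}{\sqrt{1+\|\nabla\Sk\|^2}},
\]
and in view of \eqref{lower}, this gives:

\begin{Lemma}\label{ps}
A sequence in $\{\Sk<0\}$ with bounded periods along which $\|X\|\to0$ has a
subsequence converging to a critical point of $\Sk$.
\end{Lemma}

Since $\|X\|<1$ and $\{T\geq1/(2C)\}$ is complete, the flow $\phi_r$ of $X$ is
defined on $\{\Sk<0\}$ for all $r\geq0$. It satisfies
\begin{equation}\label{drop}
\Sk(\gamma)-\Sk(\phi_r(\gamma))\geq\int_0^r\|X(\phi_s(\gamma))\|^2\,ds .
\end{equation}

The connected components of $\{\Sk<c\}$ are open and path connected, and
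$\Sk=c$ on their boundaries. The next lemma says that those which are wells are
uniformly shallow.

\begin{Lemma}\label{depth}
For each $\kappa\in(0,c_u)$ there is $D=D(\kappa)>0$ such that, for all
$c\in\R$, we have $\Sk\geq c-D$ on every well at level $c$.
\end{Lemma}

\begin{proof}
Let $d$ be the diameter of $M$. As $\kappa<c_u$, some smooth contractible
closed curve has negative action, so it has an iterate $\mu$ with
$\Sk(\mu)\leq-d^2-2\kappa-1$. Fix a path $(\mu_r)_{r\in(0,1]}$ in $\MM$ of
loops based at $\mu(0)$, such that $\mu_1=\mu$ and $\mu_r$ is the constant loop
of period $r$ when $r$ is small. Set
\[
D:=d^2+2\kappa+\sup_r\Sk(\mu_r).
\]

Given $\alpha\in\MM$, let $\lambda:[0,1]\to M$ be a shortest geodesic from
$\alpha(0)$ to $\mu(0)$. First append to $\alpha$ the excursion which runs
along $\lambda|_{[0,r]}$ and back, with $r$ growing from $0$ to $1$. This adds
at most $d^2+2\kappa$ to the action. Then insert $\mu_r$ at the turning point,
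again with $r$ growing from $0$ to $1$. All pieces keep their own
parametrization, so their actions add up. We obtain a continuous path in
$\{\Sk\leq\Sk(\alpha)+D\}$ from $\alpha$ to a curve of action at most
$\Sk(\alpha)-1$. The construction can be repeated from its end point, as often
as we like. Hence, if $\Sk(\alpha)<c-D$, the component of $\{\Sk<c\}$ which
contains $\alpha$ is not a well.
\end{proof}

\section{Existence of wells}\label{sec:wells}

In this section $\kappa\in(0,c_u)$ is fixed. A {\em multicurve} $\Gamma$ is a
finite formal sum of piecewise smooth closed curves, and we set
\[
\A(\Gamma):=\sqrt{2\kappa}\,\ell(\Gamma)+\int_\Gamma\theta .
\]
For a single curve,
$\Sk(\gamma)-\A(\gamma)=\frac12\int_0^T(|\dot\gamma|-\sqrt{2\kappa})^2\,dt$.
Thus $\Sk\geq\A$, with equality on curves of constant speed $\sqrt{2\kappa}$.

A {\em domain} is a compact subsurface $\Sigma\subset M$ with piecewise smooth
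boundary, possibly disconnected, empty or equal to $M$. We give
$\partial\Sigma$ the boundary orientation and denote area by $|\cdot|$. By
Stokes' theorem,
\begin{equation}\label{stokes}
\A(\partial\Sigma)\geq\sqrt{2\kappa}\,\ell(\partial\Sigma)-\int_M|d\theta| ,
\end{equation}
so the number
\[
a:=\inf\{\A(\partial\Sigma)\mid\Sigma\text{ is a domain}\}
\]
is finite. Since corners can be rounded, domains with smooth boundary give the
same infimum.

The isoperimetric inequality on $M$ (see e.g.\ \cite[Chapter IV]{cha84}) states
that $\ell(\partial\Sigma)\geq c_M\sqrt v$, where
$v:=\min\{|\Sigma|,|M\setminus\Sigma|\}$ and $c_M>0$ depends only on $(M,g)$.
Stokes' theorem on the smaller side of $\partial\Sigma$ then yields
\[
\A(\partial\Sigma)\geq c_M\sqrt{2\kappa v}-\|d\theta\|_\infty v .
\]
So we can fix $\delta\in(0,|M|/4)$ such that
\begin{equation}\label{iso}
\A(\partial\Sigma)\geq v\qquad\text{whenever }v\leq2\delta .
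\end{equation}

To pass from boundaries to other multicurves we use winding numbers. A
{\em winding function} of $\Gamma$ is an integrable function $w:M\to\Z$ such
that
\[
\int_\Gamma\eta=\int_Mw\,d\eta\qquad\text{for every smooth $1$-form }\eta .
\]
For instance, the indicator function $1_\Sigma$ is a winding function of
$\partial\Sigma$, and $0$ is a winding function of any constant curve.

Winding functions can be carried along homotopies. Let $Z$ be a finite union of
circles, let $h:[0,1]\times Z\to M$ be smooth, and let $w_0$ be a winding
function of $h(0,\cdot)$. For almost every $p\in M$, define $w_\sigma(p)$ by
adding to $w_0(p)$ the signed number of preimages of $p$ in
$[0,\sigma]\times Z$. By Stokes' theorem on $[0,\sigma]\times Z$ and the area
formula, $w_\sigma$ is a winding function of $h(\sigma,\cdot)$, and
\begin{equation}\label{area}
\|w_{\sigma'}-w_\sigma\|_{L^1}\leq\int_{[\sigma,\sigma']\times Z}|\det dh|
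\qquad\text{for }\sigma\leq\sigma' .
\end{equation}

For an integer $n\geq1$, we measure how far $w$ is from taking values in
$[0,n]$ by the $L^1$-continuous quantity
\[
V_n(w):=\int_M\operatorname{dist}(w,[0,n])
=\sum_{k>n}|\{w\geq k\}|+\sum_{k\leq0}|\{w<k\}| .
\]

\begin{Lemma}\label{barrier}
The number $a$ is negative. Moreover, if a smooth multicurve $\Gamma$ has a
winding function $w$ with $V_n(w)\leq\delta$, then
\[
\A(\Gamma)\geq na+V_n(w).
\]
\end{Lemma}

\begin{proof}
Call a smooth multicurve {\em generic} if it is immersed and its only multiple
points are transverse double points. Every smooth multicurve is a $C^1$-limit
of generic ones.

Let $w$ be a winding function of a generic $\Gamma$. Testing the definition on
forms with small support shows that $w$ is a.e.\ constant on each component of
$M\setminus\Gamma$, and that it increases by $1$ when $\Gamma$ is crossed from
right to left. Around a double point its values are therefore $j,j+1,j+2,j+1$
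for some $j$. It follows that the closure $\Sigma_k$ of the union of the
components on which $w\geq k$ is a domain. Each arc of $\Gamma$ belongs, with
its orientation, to exactly one of the boundaries $\partial\Sigma_k$. Thus
\begin{equation}\label{layers}
\A(\Gamma)=\sum_{k\in\Z}\A(\partial\Sigma_k),
\end{equation}
where only finitely many terms are non-zero.

Since $\kappa<c_u$, there is a generic contractible curve with $\A<0$. Being
smoothly homotopic to a constant, it has a winding function. Some term in
\eqref{layers} is then negative, so $a<0$.

Next, let $\Gamma$ be generic and $V_n(w)\leq2\delta$. The $n$ terms of
\eqref{layers} with $1\leq k\leq n$ are each at least $a$. By \eqref{iso}, a
term with $k>n$ is at least $|\Sigma_k|$, and a term with $k\leq0$ is at least
$|M\setminus\Sigma_k|$. Summing, we get $\A(\Gamma)\geq na+V_n(w)$.

Finally, let $\Gamma$ and $w$ be as in the statement, and let generic
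multicurves $\Gamma_j$ converge to $\Gamma$ in $C^1$. By \eqref{area}, applied
to the homotopies along short geodesics, the $\Gamma_j$ have winding functions
which converge to $w$ in $L^1$. The inequality holds for large $j$ and passes
to the limit.
\end{proof}

So raising $V_n$ to $\delta$ forces the action up to $na+\delta$, whatever $n$
is. This traps the iterates of almost minimal boundaries.

\begin{Proposition}\label{wells}
For every $\kappa\in(0,c_u)$, the functional $\Sk$ has wells at arbitrarily
negative levels.
\end{Proposition}

\begin{proof}
Given $n\geq1$, choose a domain $\Sigma$ with smooth boundary such that
\[
\A(\partial\Sigma)<\min\{a+\delta/n,\ a/2\}.
\]
By \eqref{stokes}, the length of $\partial\Sigma$ is less than
$\int_M|d\theta|/\sqrt{2\kappa}$. By \eqref{quad}, each component with $\A<0$
is longer than $\sqrt{2\kappa}/C$. The number of these components is therefore
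bounded by some $N$ independent of $n$, and we can write
$\partial\Sigma=\alpha+\Gamma$, where $\alpha$ is a component with
$\A(\alpha)\leq a/(2N)$ and $\Gamma$ may be empty. Parametrize $\alpha$ with
speed $\sqrt{2\kappa}$ and set
\[
b:=na+\delta-n\A(\Gamma).
\]
From $na\leq n\A(\alpha)+n\A(\Gamma)<na+\delta$ we obtain
\[
\Sk(\alpha^n)=n\A(\alpha)<b\leq n\A(\alpha)+\delta\leq\frac{na}{2N}+\delta .
\]
The right-hand side tends to $-\infty$ as $n\to\infty$. It remains to show that
the component $\WW$ of $\{\Sk<b\}$ which contains $\alpha^n$ is a well.

Let $\gamma\in\WW$ be smooth. Since $\WW$ is open and connected, there is a
smooth homotopy $(\gamma_\sigma)_{\sigma\in[0,1]}$ from $\alpha^n$ to $\gamma$
within $\WW$. The multicurves $\gamma_\sigma+n\Gamma$ have winding functions
$w_\sigma$ which depend continuously on $\sigma$ in $L^1$, with
$w_0=n1_\Sigma$. Moreover,
\[
\A(\gamma_\sigma+n\Gamma)<b+n\A(\Gamma)=na+\delta .
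\]
By Lemma \ref{barrier}, $V_n(w_\sigma)$ never equals $\delta$. As $V_n(w_0)=0$,
we conclude that $V_n(w_1)<\delta$. The same lemma now gives
$\A(\gamma+n\Gamma)\geq na$, so that $\Sk(\gamma)\geq\A(\gamma)\geq b-\delta$.
Smooth curves are dense in $\WW$, hence $\Sk\geq b-\delta$ on $\WW$.
\end{proof}

\section{Escape levels and the monotonicity argument}\label{sec:mono}

For $\alpha\in\MM$ and $c>\Sk(\alpha)$, let $\CC_\kappa(\alpha,c)$ be the
component of $\{\Sk<c\}$ which contains $\alpha$. It grows with $c$. The
{\em escape level} of $\alpha$ at the energy $\kappa\in(0,c_u)$ is
\[
e_\alpha(\kappa):=\inf\{c>\Sk(\alpha)\mid
\Sk\text{ is unbounded from below on }\CC_\kappa(\alpha,c)\}.
\]
By Lemma \ref{depth},
$\Sk(\alpha)\leq e_\alpha(\kappa)\leq\Sk(\alpha)+D(\kappa)$. If
$\kappa<\kappa'$, then $\Sk\leq\mathbb{S}_{\kappa'}$ and
$\CC_{\kappa'}(\alpha,c)\subset\CC_\kappa(\alpha,c)$. Hence $e_\alpha$ is
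non-decreasing on $(0,c_u)$, and by Lebesgue's theorem it is differentiable
almost everywhere. We fix a countable dense subset $\mathcal{D}$ of $\MM$ and
define the set of full measure
\[
K:=\{\kappa\in(0,c_u)\mid e_\alpha\text{ is differentiable at }\kappa
\text{ for all }\alpha\in\mathcal{D}\}.
\]

\begin{Proposition}\label{mono}
Let $\kappa\in K$, and assume that $\Sk$ has a well at a level $b<-D$. Then it
has a well at some level $c\in[b,b+D)$ whose boundary contains a critical
point.
\end{Proposition}

\begin{proof}
The given well is open, so it contains some $\alpha\in\mathcal{D}$. Put
$c:=e_\alpha(\kappa)$. Then
\[
\Sk(\alpha)<b\leq c<b+D<0 .
\]
Let $\WW:=\CC_\kappa(\alpha,c)$. A point of $\WW$ is joined to $\alpha$ by a
compact path in $\WW$, so it lies in the well $\CC_\kappa(\alpha,c')$ for all
$c'<c$ close to $c$. Lemma \ref{depth} gives $\Sk\geq c-D$ on $\WW$, and $\WW$
is a well.

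Fix $R>e_\alpha'(\kappa)$. For small $\ep>0$ we have
$e_\alpha(\kappa+\ep)<c+R\ep<0$. Hence $\mathbb{S}_{\kappa+\ep}$, and with it
$\Sk$, is negative and unbounded from below on
$\CC:=\CC_{\kappa+\ep}(\alpha,c+R\ep)$. Let $\phi$ be the flow associated to
$\Sk$ in Section \ref{sec:depth}. The connected set $\phi_1(\CC)$ contains the
point $\phi_1(\alpha)$ of $\WW$, but it is not contained in $\WW$, because
$\Sk$ is unbounded from below on it. So there is $\gamma\in\CC$ with
$\phi_1(\gamma)\in\partial\WW$. If $T$ is the period of $\gamma$, then
\[
c=\Sk(\phi_1(\gamma))\leq\Sk(\gamma)
=\mathbb{S}_{\kappa+\ep}(\gamma)-\ep T<c+\ep(R-T).
\]
Therefore $T<R$, and by \eqref{drop}
\[
\int_0^1\|X(\phi_s(\gamma))\|^2\,ds<R\ep .
\]
The arc $\{\phi_s(\gamma)\}_{s\in[0,1]}$ thus has length less than
$\sqrt{R\ep}$ and contains a point $\beta_\ep$ with
$\|X(\beta_\ep)\|^2<R\ep$. This point has negative action and period less than
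$R+1$, and its distance from $\partial\WW$ is less than $\sqrt{R\ep}$. By Lemma
\ref{ps}, along some sequence $\ep\to0$ the $\beta_\ep$ converge to a critical
point, which belongs to the closed set $\partial\WW$.
\end{proof}

\section{High iterates of a closed orbit}\label{sec:iterates}

Let $\kappa\in(0,c_u)$ and let $\gamma$ be a critical point of $\Sk$ with
period $T$. We begin by writing the action near $\gamma^m$ in Fermi
coordinates. Let $i$ be the rotation by $\pi/2$ given by the orientation. For
small $\rho>0$ the map
\[
\Phi:\R/T\Z\times(-\rho,\rho)\to M,\qquad
\Phi(u,y):=\exp_{\gamma(u)}\bigl(y\,i\dot\gamma(u)\bigr),
\]
is a local diffeomorphism, and $\Phi^*g=2\kappa\,(G^2du^2+dy^2)$ with
$G(u,0)=1$. Integrating the $dy$-component of $\Phi^*\theta$ in $y$, we see
that $\Phi^*\theta$ differs from some $P(u,y)\,du$ by an exact form.

Consider the Hilbert space $\HH_m:=H^1(\R/mT\Z,\R^2)\times\R$. For
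$z=(v,y,\tau)\in\HH_m$ with $|y|<\rho$ and $\tau>-1$, let $\Psi_m(z)\in\MM$ be
the curve $t\mapsto\Phi(t+v(t),y(t))$, linearly reparametrized so as to have
period $(1+\tau)mT$. The smooth map $\Psi_m$ sends small neighborhoods of $0$
diffeomorphically onto neighborhoods of $\gamma^m$. Set
$F_m:=\Sk\circ\Psi_m$. We regard $\HH_1$ as the subspace of $T$-periodic
elements of $\HH_m$. On this subspace, $\Psi_m(z)=\Psi_1(z)^m$ and $F_m=mF_1$.

Completing a square, we find
\[
\begin{split}
F_m(z)={}&\frac{\kappa}{1+\tau}\int_0^{mT}
\Bigl(\bigl(G\cdot(1+\dot v)-1-\tau\bigr)^2+\dot y^2\Bigr)\,dt\\
&+\int_0^{mT}(2\kappa G+P)\cdot(1+\dot v)\,dt,
\end{split}
\]
where $G$ and $P$ are evaluated at $(t+v(t),y(t))$. The first integral is of
second order in $z$. In the second one, expand
\[
2\kappa G+P=p_0(u)+p_1(u)\,y+\kappa\,q(u)\,y^2+O(|y|^3).
\]
The contribution of $p_0$ is the constant $m\int_0^Tp_0$, and $p_1=0$ because
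$\gamma$ is critical. Hence $d^2F_m(0)[z,z]=2\kappa\,Q_m(z)$, where
\[
Q_m(z):=\int_0^{mT}(\dot v+ky-\tau)^2\,dt+\int_0^{mT}(\dot y^2+qy^2)\,dt
\]
and the functions $k:=\partial_yG(\cdot,0)$ and $q$ are smooth and
$T$-periodic.

The translation $t\mapsto t+T$ acts on $\HH_m$ as a linear isometry of order
$m$ which preserves $F_m$. Let $\bar z\in\HH_1$ denote the average of the $m$
translates of $z$. If $Q_1$ has no negative direction, averaging does not
increase the action:

\begin{Lemma}\label{average}
Assume that $Q_1\geq0$. Then for each $m$ there is a ball $B\subset\HH_m$
centered at $0$ such that, for every $z\in B$, we have $F_m\leq F_m(z)$ on the
segment from $z$ to $\bar z$.
\end{Lemma}

\begin{proof}
Given a $T$-periodic $y$, we can make the first integral in $Q_1$ vanish: take
for $\tau$ the mean value of $ky$ and solve $\dot v=\tau-ky$. So the lowest
eigenvalue $\lambda$ of $-d^2/dt^2+q$ on $T$-periodic functions is
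non-negative. It has a positive eigenfunction $\varphi$, and an integration by
parts gives Jacobi's identity
\[
\int_0^{mT}(\dot y^2+qy^2)\,dt
=\int_0^{mT}\Bigl(\varphi^2\Bigl(\frac{d}{dt}\frac y\varphi\Bigr)^2
+\lambda y^2\Bigr)\,dt
\]
for every $mT$-periodic $y$. Thus $Q_m\geq0$. If $Q_m(z)=0$, then $y$ is a
multiple of $\varphi$, and $\dot v=\tau-ky$ is $T$-periodic. The constant
$v(t+T)-v(t)$ vanishes since $v$ is $mT$-periodic, so $z\in\HH_1$.

Consequently $Q_m$ is positive on the non-zero vectors of the closed subspace
$Y:=\{z\in\HH_m\mid\bar z=0\}$. It differs from the square of the norm by a
compact quadratic form, so it is coercive on $Y$. By the continuity of
$d^2F_m$, there is a ball $B$ centered at $0$ such that $F_m$ is convex on
$B\cap(z+Y)$ for each $z\in B$. This convex set contains the translates of $z$,
at all of which $F_m$ takes the value $F_m(z)$. Hence $F_m\leq F_m(z)$ on their
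convex hull, which contains both $z$ and $\bar z$.
\end{proof}

\begin{Proposition}\label{iterates}
Assume that $\Sk(\gamma)<0$ and that $\T\cdot\gamma$ is isolated in the
critical set of $\Sk$. Then for all large $m$ the iterate $\gamma^m$ does not
lie on the boundary of any well.
\end{Proposition}

\begin{proof}
Put $s:=\Sk(\gamma)$. We claim that there is $\ep>0$ with the following
property: for each $m$, every point of $\{\Sk<ms\}$ which is close enough to
$\gamma^m$ can be joined within $\{\Sk<ms\}$ to a curve of action less than
$ms-m\ep$. The required closeness may depend on $m$. The claim implies the
proposition: a well with $\gamma^m$ on its boundary has level $ms$ and contains
points arbitrarily close to $\gamma^m$, so Lemma \ref{depth} forces $m\ep<D$.

To prove the claim, we consider a small $z\in\HH_m$ with $F_m(z)<ms$ and
distinguish two cases.

\smallskip

{\em Case 1: $Q_1(\xi)<0$ for some $\xi\in\HH_1$.} After scaling $\xi$ down, we
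find $\ep>0$ such that $\frac{d^2}{dr^2}F_1(r\xi)<-2\ep$ for $|r|\leq1$. Since
$F_m=mF_1$ on $\HH_1$ and $d^2F_m$ is continuous,
\[
\frac{d^2}{dr^2}F_m(z+r\xi)<-2m\ep\qquad\text{for }|r|\leq1
\]
if $z$ is small enough. Replacing $\xi$ by $-\xi$ if necessary, we may assume
that $dF_m(z)[\xi]\leq0$. Then $F_m(z+r\xi)\leq F_m(z)-m\ep r^2$ for
$r\in[0,1]$, and $r\mapsto\Psi_m(z+r\xi)$ is the desired path.

\smallskip

{\em Case 2: $Q_1\geq0$.} Let $\mathcal{N}_\sigma$ be the closed
$\sigma$-neighborhood of $\T\cdot\gamma$ in $\MM$. Choose $\sigma>0$ so that
$\mathcal{N}_{2\sigma}$ lies in $\{\Sk<0\}$ and meets the critical set only in
$\T\cdot\gamma$. By Lemma \ref{ps}, there is $\nu>0$ with $\|X\|\geq\nu$ on
$\mathcal{N}_{2\sigma}\setminus\mathcal{N}_\sigma$. Set $\ep:=\nu\sigma$.

If $z$ is small enough, then $\beta:=\Psi_1(\bar z)$ belongs to
$\mathcal{N}_\sigma$, and Lemma \ref{average} joins $\Psi_m(z)$ to $\beta^m$
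within $\{\Sk<ms\}$. In particular $\Sk(\beta)<s$. The flow line
$\phi_r(\beta)$ cannot remain in $\mathcal{N}_{2\sigma}$ for all $r\geq0$.
Indeed, the period is bounded there, so \eqref{lower}, \eqref{drop} and Lemma
\ref{ps} would give a critical point in $\mathcal{N}_{2\sigma}$ of action less
than $s$. The flow line therefore travels a distance of at least $\sigma$ in
$\mathcal{N}_{2\sigma}\setminus\mathcal{N}_\sigma$, and by \eqref{drop} its
action drops by at least $\nu\sigma=\ep$. The path $r\mapsto\phi_r(\beta)^m$
then leads from $\beta^m$, within $\{\Sk<ms\}$, to a curve of action less than
$ms-m\ep$.
\end{proof}

\section{The proof of the Theorem}

Let $K$ be the set of full measure defined in Section \ref{sec:mono}, and let
$\kappa\in K$. By Propositions \ref{wells} and \ref{mono}, there are critical
points $\beta_n$ of $\Sk$, each on the boundary of a well, with
$\Sk(\beta_n)\to-\infty$.

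Suppose that only finitely many distinct closed magnetic geodesics of energy
$\kappa$ have negative action, and let $\gamma_1,\dots,\gamma_l$ be these
curves, taken with their minimal periods. The critical points in $\{\Sk<0\}$
then form the disjoint circles $\T\cdot\gamma_j^m$. Only finitely many of these
circles have period below any given bound, so each $\T\cdot\gamma_j$ is
isolated in the critical set. After passing to a subsequence,
$\beta_n\in\T\cdot\gamma_j^{m_n}$ for a fixed $j$, and $m_n\to\infty$ because
$\Sk(\beta_n)\to-\infty$. Time shifts are homeomorphisms of $\MM$ which
preserve $\Sk$, so they map wells to wells. Hence every $\gamma_j^{m_n}$ lies
on the boundary of a well, contrary to Proposition \ref{iterates}. \qed

\end{document}
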